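# A short proof of the $L^2$ affine restriction theorem for smooth surfaces in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of J. Li's $L^{4/3}\to L^2$ affine restriction theorem for arbitrary smooth surfaces in $\mathbb R^3$. It uses no decoupling and no induction. For polynomial surfaces it consists of two changes of variables and the arithmetic–geometric mean inequality. In that case it also removes the $\varepsilon$-loss and gives the optimal dependence on the degree. The smooth case follows by polynomial approximation and stationary phase.

## 1. Introduction

Let $Q=[-1,1]^2$ and $\hat f(\zeta)=\int e^{-iz\cdot\zeta}f(z)\,dz$. For a real function $\phi$ of two variables, put
$$
H_\phi=|\det D^2\phi|,\qquad \mathcal R_\phi f(\xi)=\hat f(\xi,\phi(\xi)).
$$
The affine surface measure on the graph of $\phi$ is $H_\phi^{1/4}\,d\xi$. We give a new proof of the following result.

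**Theorem 1** (Li [L, Theorem 1.2]). *Let $\phi$ be smooth near $Q$ and let $\varepsilon>0$. For every $f\in\mathcal S(\mathbb R^3)$,*
$$
\int_Q|\mathcal R_\phi f|^2H_\phi^{1/4+\varepsilon}\,d\xi\le C_{\phi,\varepsilon}\|f\|_{4/3}^2. \tag{1}
$$
*If $f$ is supported in a ball of radius $R\ge1$, then*
$$
\int_Q|\mathcal R_\phi f|^2H_\phi^{1/4}\,d\xi\le C_{\phi,\varepsilon}R^\varepsilon\|f\|_{4/3}^2. \tag{2}
$$
*The constants are uniform over polynomials $\phi$ of bounded degree with bounded coefficients.*

We deduce it from an endpoint estimate, proved in Section 2.

**Theorem 2.** *There is an absolute constant $C$ such that, for every $d\ge1$, every real polynomial $P$ on $\mathbb R^2$ of degree at most $d$, and every $f\in L^1\cap L^{4/3}(\mathbb R^3)$,*
$$
\int_{\mathbb R^2}|\mathcal R_Pf|^2H_P^{1/4}\,d\xi\le C\,d\,\|f\|_{4/3}^2 .
$$

### Previous work

When $H_\phi$ does not vanish, Theorem 1 is the Stein–Tomas theorem [S]. Oberlin [O1, O2] proved the weak-type bound $L^{4/3}\to L^{2,\infty}$ for affine surface measure under multiplicity hypotheses. These hold uniformly for polynomials of bounded degree, but fail for general smooth functions. The strong-type bound was known for special classes, including homogeneous polynomials (Carbery, Kenig and Ziesler [CKZ]) and mixed homogeneous surfaces (Palle [P]).

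To my knowledge, the only previous proof of Theorem 1 is Li's. It relies on:

- Bourgain–Demeter decoupling [BD] and Yang's uniform version for polynomial curves [Y];
- the Li–Yang decoupling theorem for polynomial sublevel sets [LY];
- the Li–Yang structure theorem for polynomials with small Hessian determinant [LY].

From these it builds a further decoupling theorem, by an induction on the degree and an induction on scales. It then applies the Stein–Tomas theorem to the rescaled pieces.

### What is new

The proof below gives all of Theorem 1 without any of these ingredients. It does not use Oberlin's theorem or the Stein–Tomas theorem. The main new step is the pointwise factorization (7).

Theorem 2 also appears to be new. Li [L, §1.1] records as open whether the $\varepsilon$-loss is necessary for polynomial surfaces, and Theorem 2 shows that it is not.

Several ideas are borrowed. The two maps used as changes of variables in Section 2 are Oberlin's. The use of a fourth-power trace is suggested by the Schatten class form of the Stein–Tomas theorem due to Frank and Sabin [FS]. Decomposing by the size of $H_\phi$ and approximating by polynomials follows Li. Counting solutions of smooth equations by polynomial approximation and Bézout's theorem is a known device; see [CS, §3], where it is credited to Christ. Step 4 of Section 3 uses the standard $TT^*$ argument for Strichartz estimates [GV].

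### Tools

Besides Plancherel's theorem, Riesz–Thorin interpolation and the contraction mapping principle, we use two classical facts.

**Bézout's theorem.** Let $\Psi:\mathbb R^2\to\mathbb R^2$ have polynomial components of degree at most $d$. For each $v$, the equation $\Psi=v$ has at most $d^2$ solutions at which $\det D\Psi\ne0$. By the change of variables formula, it follows that for Borel $F\ge0$,
$$
\int_{\mathbb R^2}F(\Psi(\xi))\,|\det D\Psi(\xi)|\,d\xi\le d^2\int_{\mathbb R^2}F. \tag{3}
$$

**The Hardy–Littlewood–Sobolev inequality.** For $F\geq 0$ on $\mathbb R$,
$$
\iint|t-s|^{-1/2}F(s)F(t)\,ds\,dt\le C\|F\|_{4/3}^2. \tag{4}
$$

## 2. Polynomial surfaces

Write $\Gamma(\xi)=(\xi,P(\xi))$ and $d\mu=H_P^{1/4}d\xi$. Let $k\ge0$ be an even continuous function in $L^2(\mathbb R^3)$. For points $\xi_1,\dots,\xi_4\in\mathbb R^2$, set
$$
k_{ij}=k_{ji}=k\big(\Gamma(\xi_i)-\Gamma(\xi_j)\big).
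$$
We need the constant
$$
\kappa=\iint_{\mathbb R^2}|st(1-s-t)|^{-3/4}\,ds\,dt
=\int_{\mathbb R}|s|^{-3/4}|1-s|^{-1/2}\,ds\int_{\mathbb R}|r(1-r)|^{-3/4}\,dr .
$$
The equality comes from substituting $t=(1-s)r$, and both integrals on the right converge.

**Lemma 3.** *We have*
$$
\Lambda:=\int k_{12}k_{23}k_{34}k_{41}\,d\mu(\xi_1)\cdots d\mu(\xi_4)\le\kappa\, d^4\|k\|_2^4 .
$$

*Proof.* Put $u_i=\nabla P(\xi_i)$ and $H_i=H_P(\xi_i)$. Let $\Delta_i$ be twice the area of the triangle with vertices $u_j$, $j\ne i$, and let $\Pi=\Delta_1\Delta_2\Delta_3\Delta_4$.

*First change of variables.* Write $(\xi_1,\xi_2,\xi_3)=(\xi+p,\xi,\xi+q)$. For fixed $p$ and $q$, the map
$$
\xi\mapsto(s,t)=\big(P(\xi+p)-P(\xi),\ P(\xi+q)-P(\xi)\big)
$$
has absolute Jacobian $|\det(u_1-u_2,u_3-u_2)|=\Delta_4$. Also $k_{12}=k(p,s)$ and $k_{23}=k(q,t)$. Applying (3) and then integrating in $p$ and $q$ gives
$$
\int k_{12}^2k_{23}^2\,\Delta_4\,d\xi_1\,d\xi_2\,d\xi_3\le d^2\|k\|_2^4. \tag{5}
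$$

*Second change of variables.* Fix $\xi_1,\xi_2,\xi_3$ with $\Delta_4\ne0$. In barycentric coordinates $u_4=su_1+tu_2+(1-s-t)u_3$, we have
$$
\Delta_1=|s|\Delta_4,\qquad \Delta_2=|t|\Delta_4,\qquad \Delta_3=|1-s-t|\Delta_4,\qquad du_4=\Delta_4\,ds\,dt .
$$
So (3), applied to $\Psi=\nabla P$, gives
$$
\int_{\{\Pi\ne0\}}\Pi^{-3/4}H_4\,d\xi_4\le d^2\int_{\mathbb R^2}\Pi^{-3/4}\,du_4=\kappa\, d^2\Delta_4^{-2}. \tag{6}
$$

*Factorization.* Where $H_1H_2H_3H_4\ne0$, the map $(\xi_i)\mapsto(u_i)$ is a local diffeomorphism. The set $\{\Pi=0\}$ is therefore $\mu^4$-null, and we discard it. Define
$$
W_4=k_{12}^2k_{23}^2\,\Delta_4^3\,\Pi^{-3/4}H_4,
$$
and define $W_1,W_2,W_3$ by permuting the indices cyclically. In the product $W_1W_2W_3W_4$, each of $k_{12},k_{23},k_{34},k_{41}$ occurs to the fourth power, and the areas cancel. Hence
$$
k_{12}k_{23}k_{34}k_{41}(H_1H_2H_3H_4)^{1/4}=(W_1W_2W_3W_4)^{1/4}\le\frac14\sum_{i=1}^4W_i. \tag{7}
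$$
By symmetry, the four functions $W_i$ have the same integral. Using (6) and then (5), we obtain
$$
\Lambda\le\int W_4\,d\xi_1\cdots d\xi_4
\le\kappa\, d^2\int k_{12}^2k_{23}^2\,\Delta_4\,d\xi_1\,d\xi_2\,d\xi_3
\le\kappa\, d^4\|k\|_2^4.\qquad\square
$$

**Proof of Theorem 2.** Let $g\in C_c(\mathbb R^2)$ with $\|g\|_{L^2(\mu)}=1$, and put
$$
Eg(z)=\int e^{iz\cdot\Gamma(\xi)}g(\xi)\,d\mu(\xi).
$$
By duality it suffices to prove $\|Eg\|_4^2\le Cd$.

Let $V\in C_c(\mathbb R^3)$ be nonnegative and take $k=|\hat V|$, which is even. Abbreviate $g_i=|g(\xi_i)|$ and $d\mu_i=d\mu(\xi_i)$. Expanding $|Eg|^2$ and applying Cauchy–Schwarz twice gives
$$
\begin{aligned}
\int V|Eg|^2&\le\iint k_{12}\,g_1g_2\,d\mu_1\,d\mu_2\\
&\le\Big(\iint g_1g_3\Big[\int k_{12}k_{23}\,d\mu_2\Big]d\mu_1\,d\mu_3\Big)^{1/2}\\
&\le\Big(\iint\Big[\int k_{12}k_{23}\,d\mu_2\Big]^2d\mu_1\,d\mu_3\Big)^{1/4}=\Lambda^{1/4}.
\end{aligned}
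$$
By Lemma 3 and Plancherel, $\Lambda^{1/4}\le(2\pi)^{3/2}\kappa^{1/4}d\,\|V\|_2$. Taking the supremum over $\|V\|_2=1$ gives $\|Eg\|_4^2\le(2\pi)^{3/2}\kappa^{1/4}d$. $\square$

## 3. Smooth surfaces

**Proposition 4.** *Let $\phi$ be smooth near $Q$ and let $\delta>0$. For all sufficiently small $\sigma>0$ and all $f\in\mathcal S(\mathbb R^3)$,*
$$
\int_{Q\cap\{H_\phi\ge\sigma\}}|\mathcal R_\phi f|^2\,d\xi\le C_{\phi,\delta}\,\sigma^{-1/4-\delta}\|f\|_{4/3}^2 .
$$

Write points of $\mathbb R^3$ as $(x,t)\in\mathbb R^2\times\mathbb R$, and set
$$
d=\lceil\sigma^{-\delta}\rceil,\qquad L=\sigma^{-12}.
$$
On time intervals of length $L$ we replace $\phi$ by a polynomial of degree $d$. Times more than $L$ apart are handled by stationary phase.

In this section, implicit constants may depend on $\phi$, $\delta$ and the order of a derivative, but not on $\sigma,d,x,t$ or $f$. The required smallness of $\sigma$ depends only on $\phi$ and $\delta$.

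### Step 1. A polynomial and a cutoff

After multiplying by a cutoff equal to $1$ near $Q$, we may assume that $\phi\in C_c^\infty((-2,2)^2)$.

The function $\phi(3\cos\theta_1,3\cos\theta_2)$ is smooth, periodic and even in each variable. It therefore equals $\sum_{m,n\ge0} c_{mn}\cos m\theta_1\cos n\theta_2$ with rapidly decreasing coefficients. The sum of the terms with $m+n\le d$ is a real polynomial $P$ of degree at most $d$ in $\xi=(3\cos\theta_1,3\cos\theta_2)$.

On $[-2,2]^2$ the angles are smooth functions of $\xi$, so $\|\phi-P\|_{C^3([-2,2]^2)}\le C_Nd^{-N}$ for every $N$. Choosing $N>12/\delta$ gives, for small $\sigma$,
$$
\|\phi-P\|_{C^3([-2,2]^2)}\le\sigma^{12}=L^{-1}. \tag{8}
$$

Fix a smooth $\beta:\mathbb R\to[0,1]$ that vanishes on $[-\frac12,\frac12]$ and equals $1$ outside $(-1,1)$. Put
$$
a=\beta(\sigma^{-1}\det D^2\phi).
$$
Then $\operatorname{supp}a\subset\operatorname{supp}\phi$, $|\partial^\alpha a|\lesssim\sigma^{-|\alpha|}$, and $a=1$ where $H_\phi\ge\sigma$. By (8) and Cramer's rule,
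$$
H_\phi,\ H_P\gtrsim\sigma\qquad\text{and}\qquad\|(D^2\phi)^{-1}\|,\ \|(D^2P)^{-1}\|\lesssim\sigma^{-1}\qquad\text{on }\operatorname{supp}a. \tag{9}
$$
It suffices to prove
$$
\int|\mathcal R_\phi f|^2a\,d\xi\lesssim d\,\sigma^{-1/4}\|f\|_{4/3}^2. \tag{10}
$$

### Step 2. Short times

*Claim: (10) holds if $f\in L^1\cap L^{4/3}$ is supported in a slab $|t-t_0|\le L$.*

Translating $f$ does not change $|\mathcal R_\phi f|$, so assume $t_0=0$. Expanding $e^{-it(\phi-P)}$ in a power series and using (8), we get on $\operatorname{supp}a$
$$
|\mathcal R_\phi f|\le\sum_{n\ge0}\frac1{n!}\,\big|\mathcal R_P\big((t/L)^nf\big)\big| .
$$
Here $|(t/L)^nf|\le|f|$, and $a\lesssim\sigma^{-1/4}H_P^{1/4}$ by (9). The claim follows from Theorem 2 and the triangle inequality in $L^2(a\,d\xi)$.

### Step 3. Long times

*Claim: the kernel $K_t(x)=\int e^{i(x\cdot\xi+t\phi(\xi))}a(\xi)\,d\xi$ satisfies*
$$
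\|K_t\|_\infty\lesssim d^2\sigma^{-1/2}|t|^{-1}\qquad\text{for }|t|\ge L. \tag{11}
$$

By conjugation we may assume $t\ge L$. Fix $x$ and put
$$
\psi(\xi)=\phi(\xi)+\frac{x\cdot\xi}{t},\qquad\rho=t^{-1/3}\le\sigma^4,\qquad
Z=\{\xi\in\operatorname{supp}a:\ |\nabla\psi(\xi)|\le\sigma\rho\}.
$$

**(a) The set $Z$ is a union of at most $d^2$ sets of diameter $O(\rho)$.** Let $\Psi=\nabla P+x/t$. If $\xi\in Z$, then $|\Psi(\xi)|\lesssim\sigma^5$ by (8). Consider the map
$$
\eta\mapsto\eta-\big(D^2P(\xi)\big)^{-1}\Psi(\eta)
$$
on the disc $|\eta-\xi|\le\sigma^3$. By (8) and (9), its derivative is $O(\sigma^2)$ and it moves the centre by $O(\sigma^4)$. It is therefore a contraction of the disc into itself. Its fixed point $\xi^*$ satisfies $\Psi(\xi^*)=0$, and the derivative bound shows that $D\Psi(\xi^*)$ is invertible. By Bézout's theorem there are at most $d^2$ possible points $\xi^*$.

If $\xi,\eta\in Z$ and $\xi^*=\eta^*$, then $|\xi-\eta|\le2\sigma^3$. Taylor's formula and (9) give
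$$
2\sigma\rho\ge|\nabla\phi(\xi)-\nabla\phi(\eta)|\ge c\sigma|\xi-\eta|-C|\xi-\eta|^2\ge\tfrac c2\sigma|\xi-\eta| .
$$
Thus $|\xi-\eta|\lesssim\rho$, which proves (a).

Now use a smooth partition of unity on the grid $\rho\mathbb Z^2$ to write $a=\sum_\nu a_\nu$. There are $O(\rho^{-2})$ terms, each supported in a square of side $2\rho$, and $|\partial^\alpha a_\nu|\lesssim\rho^{-|\alpha|}$. By (a), only $O(d^2)$ of the supports meet $Z$.

**(b) Terms whose support misses $Z$.** On such a support $|\nabla\psi|\ge\sigma\rho$. The derivatives of $\psi$ of order at least two are $O(1)$, so $X=\nabla\psi/|\nabla\psi|^2$ satisfies $|\partial^\alpha X|\lesssim(\sigma\rho)^{-1-|\alpha|}$ there. Starting from $b=a_\nu$, each integration by parts
$$
\int e^{it\psi}b=\frac it\int e^{it\psi}\operatorname{div}(bX)
$$
therefore gains a factor $(t\sigma^2\rho^2)^{-1}$. This factor is at most $t^{-1/6}$, since $\sigma\ge t^{-1/12}$. Six integrations give $|\int e^{it\psi}a_\nu|\lesssim\rho^2t^{-1}$, so these terms contribute $O(t^{-1})$ in total.

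**(c) The remaining $O(d^2)$ terms.** Choose $\xi_\nu\in\operatorname{supp}a_\nu$. Let $q$ be the second-order Taylor polynomial of $\psi$ at $\xi_\nu$, and put $b=e^{it(\psi-q)}a_\nu$.

Since $t\rho^3=1$, the function $b(\xi_\nu+\rho\,\cdot)$ is bounded in $C^3$ and supported in a fixed disc. Its Fourier transform is thus $O((1+|y|)^{-3})$. The norm $\|\hat b\|_1$ is unchanged by translating or dilating $b$, so $\|\hat b\|_1\lesssim1$.

The Fourier transform of the imaginary Gaussian $e^{itq}$ has constant modulus $2\pi t^{-1}H_\phi(\xi_\nu)^{-1/2}$. Parseval's formula and (9) give
$$
\Big|\int e^{it\psi}a_\nu\Big|=\Big|\int e^{itq}\,b\Big|\lesssim\sigma^{-1/2}t^{-1}.
$$
Adding the contributions of (b) and (c) proves (11).

### Step 4. Summation

Let $f_j=f\,\mathbf 1_{\{jL\le t<(j+1)L\}}$ for $j\in\mathbb Z$. The left side of (10) is the absolutely convergent sum of the terms
$$
I_{jl}=\int\mathcal R_\phi f_j\,\overline{\mathcal R_\phi f_l}\;a\,d\xi
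=\iint\big\langle K_{t-s}*f_j(\cdot,s),\,f_l(\cdot,t)\big\rangle\,ds\,dt .
$$
By Cauchy–Schwarz and Step 2,
$$
\sum_{|j-l|\le1}|I_{jl}|\le3\sum_jI_{jj}\lesssim d\,\sigma^{-1/4}\sum_j\|f_j\|_{4/3}^2\le d\,\sigma^{-1/4}\|f\|_{4/3}^2 .
$$

Convolution with $K_t$ is uniformly bounded on $L^2(\mathbb R^2)$, because $0\le a\le1$. Interpolating with the $L^1\to L^\infty$ bound given by (11), we get
$$
\|K_t*h\|_4\lesssim d\,\sigma^{-1/4}|t|^{-1/2}\|h\|_{4/3}\qquad\text{for }|t|\ge L .
$$
When $|j-l|\ge2$, only times with $|t-s|\ge L$ occur in $I_{jl}$. With $F(t)=\|f(\cdot,t)\|_{4/3}$, Hölder's inequality and (4) give
$$
\sum_{|j-l|\ge2}|I_{jl}|\lesssim d\,\sigma^{-1/4}\iint|t-s|^{-1/2}F(s)F(t)\,ds\,dt\lesssim d\,\sigma^{-1/4}\|f\|_{4/3}^2 .
$$
This proves (10), and hence Proposition 4. $\square$

## 4. Proof of Theorem 1

**The estimate (1).** Take $\delta=\varepsilon/2$, and choose $j_0$ so that Proposition 4 applies for $\sigma\le2^{-j_0}$. Since $H_\phi$ is bounded on $Q$,
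$$
H_\phi^{1/4+\varepsilon}\le C_{\phi,\varepsilon}\sum_{j\ge j_0}2^{-j(1/4+\varepsilon)}\,\mathbf 1_{\{H_\phi\ge2^{-j}\}}\qquad\text{on }Q.
$$
The left side of (1) is therefore at most $C_{\phi,\varepsilon}\sum_{j\ge j_0}2^{-j\varepsilon/2}\|f\|_{4/3}^2$, and the series converges.

**The estimate (2).** Considering the cases $H_\phi\ge R^{-6}$ and $H_\phi<R^{-6}$ separately, we see that
$$
H_\phi^{1/4}\le R^{\varepsilon}H_\phi^{1/4+\varepsilon/6}+R^{-3/2}.
$$
The first term is handled by (1) with $\varepsilon/6$ in place of $\varepsilon$. For the second, Hölder's inequality on the ball gives $|\hat f|^2\le\|f\|_1^2\le CR^{3/2}\|f\|_{4/3}^2$.

**Uniformity.** Let $\phi$ be a polynomial of degree at most $d$. Theorem 2 gives (2) with constant $Cd$, and (1) with constant $Cd\sup_QH_\phi^\varepsilon$. Both are bounded in terms of $d$, $\varepsilon$ and a bound for the coefficients. $\square$

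## 5. Two remarks on Theorem 2

These remarks are not needed for the proofs above.

**The factor $d$ is optimal.** Let $P(s,t)=T_d(s)+T_d(t)$, where $T_d(\cos\theta)=\cos d\theta$ is the Chebyshev polynomial. The graph of $P$ over $Q$ lies in $[-2,2]^3$. Fix $f\in\mathcal S$ with $\hat f=1$ on this cube. For $\pi/3\le\theta\le2\pi/3$,
$$
T_d''(\cos\theta)=-d^2\,\frac{\cos d\theta}{\sin^2\theta}+O(d).
$$
So for large $d$, the left side in Theorem 2 is at least $\big(\int_{-1}^1|T_d''|^{1/4}\big)^2\ge cd$.

**Other surfaces.** Section 2 uses that $P$ is a polynomial only to bound multiplicities in (5) and (6). Let $\phi$ be $C^2$ on an open set, and let $\Gamma(\xi)=(\xi,\phi(\xi))$. Suppose that almost every point has at most $N_1$ preimages under $\nabla\phi$, and at most $N_2$ preimages under
$$
(\xi_1,\xi_2,\xi_3)\mapsto\big(\Gamma(\xi_1)-\Gamma(\xi_2),\ \Gamma(\xi_3)-\Gamma(\xi_2)\big).
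$$
The same proof gives Theorem 2 on that open set, with $(N_1N_2)^{1/4}$ in place of $d$. These are the hypotheses of [O2], so in $\mathbb R^3$ Oberlin's weak-type theorem holds with strong type.

## References

[BD] J. Bourgain and C. Demeter, *The proof of the $\ell^2$ decoupling conjecture*, Ann. of Math. 182 (2015), 351–389.

[CKZ] A. Carbery, C. E. Kenig and S. N. Ziesler, *Restriction for homogeneous polynomial surfaces in $\mathbb R^3$*, Trans. Amer. Math. Soc. 365 (2013), 2367–2407.

[CS] S. Craig and B. Stovall, *End-line Fourier restriction for hyperbolic surfaces in three dimensions*, arXiv:2611.17553.

[FS] R. L. Frank and J. Sabin, *Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates*, Amer. J. Math. 139 (2017), 1649–1691.

[GV] J. Ginibre and G. Velo, *The global Cauchy problem for the nonlinear Schrödinger equation revisited*, Ann. Inst. H. Poincaré Anal. Non Linéaire 2 (1985), 309–327.

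[L] J. Li, *$L^2$ affine Fourier restriction theorems for smooth surfaces in $\mathbb R^3$*, arXiv:2210.15015.

[LY] J. Li and T. Yang, *Decoupling for smooth surfaces in $\mathbb R^3$*, arXiv:2110.08441.

[O1] D. M. Oberlin, *A uniform Fourier restriction theorem for surfaces in $\mathbb R^3$*, Proc. Amer. Math. Soc. 132 (2004), 1195–1199.

[O2] D. M. Oberlin, *A uniform Fourier restriction theorem for surfaces in $\mathbb R^d$*, Proc. Amer. Math. Soc. 140 (2012); arXiv:1010.0531.

[P] L. Palle, *Strichartz estimates for mixed homogeneous surfaces in three dimensions*, arXiv:2004.07751.

[S] E. M. Stein, *Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals*, Princeton University Press, 1993.

[Y] T. Yang, *Uniform $\ell^2$-decoupling in $\mathbb R^2$ for polynomials*, J. Geom. Anal. 31 (2021).
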